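\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\def\wh{\widehat}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cX{\mathscr X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf On the maximum and the modulus of continuity\\
of generalized Takagi functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schied determined the maximum, the maximal oscillation, and the exact uniform
modulus of continuity of the functions whose Faber--Schauder coefficients are
all $\pm1$. We give a short proof of these results. One summation by parts
turns the extremal function into a sum of trapezoidal waves with positive
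weights, and all these waves are maximal at $t=1/3$. This identifies the
maximum and all maximizers, and the other statements follow by direct
estimates. The proof covers the signed Takagi--Landsberg functions of every
Hurst parameter $H\in(0,1)$.
\end{abstract}

\section{Introduction}

This note is about the class $\cX$ of continuous functions on $[0,1]$ obtained
by summing the Faber--Schauder wedges with arbitrary signs. These functions
are relatives of Takagi's nowhere differentiable function, and
Schied~\cite{Schied} proposed them as test integrators for pathwise It\=o
calculus. The two theorems of that paper, \cite[Theorems 2.2 and 2.3]{Schied},
give sharp bounds for the values and for the increments of functions in $\cX$.
We reprove both in full, without using any earlier result. The propositions on
quadratic variation in~\cite{Schied} are independent of these theorems and are
not discussed here. The next two subsections compare our argument with the
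existing ones.

\subsection{Contributions to the computation of the maximum}

The main difficulty is to maximize the member of $\cX$ whose signs are all
positive,
\begin{equation}\label{xhat}
\wh x(t):=\sum_{m=0}^\infty a^m\phi(2^mt),\qquad\text{where }
\phi(t):=\operatorname{dist}(t,\bZ)
\end{equation}
and $a=2^{-1/2}$. We know of two earlier methods.

The first determines the maxima and maximizers of all partial sums by a
two-step induction and then passes to the limit; see
\cite[Lemma 3.1]{Schied}. Mishura and Schied~\cite{MishuraSchied} carried this
out for all $a\in(\frac12,1)$ and showed by a further argument that $\frac13$
and $\frac23$ are the only maximizers. They also point out that the lemma for
$a=2^{-1/2}$ goes back to Galkina~\cite{Galkina}, and that the resulting
maximum was stated independently in~\cite{GalkinGalkina15}. The second method
is due to Han and Schied~\cite{HanSchied} and, independently, Galkin and
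Galkina~\cite{GalkinGalkina20}. It first characterizes the maximizers by a
recursion for their binary digits, which is then solved for the parameter at
hand. This theory reaches much further than ours, as it also handles
$a<\frac12$.

Our proof needs neither partial sums nor binary digits. We rearrange
\eqref{xhat} into a series that can be maximized term by term. The closest
earlier argument is the proof of Kahane's theorem~\cite{Kahane} on the
classical case $a=\frac12$, as given by Allaart and
Kawamura~\cite[Theorem 3.1]{AllaartKawamura}. There the terms are grouped into
disjoint pairs, each a rescaled copy of the trapezoidal wave
$\phi(t)+\frac12\phi(2t)$. As noted in~\cite{Schied}, Kahane's method does not
carry over to $\wh x$. Indeed, for $a>\frac12$ the first pair peaks only at
$\frac14$ and $\frac34$, where all later terms vanish. Our observation is that
the same trapezoid does work if the pairs overlap, so that each term is shared
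between its two neighbors. The outcome is the identity \eqref{key}, which we
have not seen in the literature.

\subsection{Contributions to the computation of the moduli of continuity}

As usual for series of this type, and as in~\cite{Schied}, we cut the series
into a Lipschitz part and a tail. In~\cite{Schied} the tail is then rescaled
in three different ways, according to the parity of a dyadic interval and the
signs of two adjacent coefficients, and the result on the maximal oscillation
is invoked. Both steps can be dropped: if the cut is made one generation later
for a general $x\in\cX$ than for $\wh x$, the supremum norm of the tail
already gives the sharp constants. We also obtain the sharpness of the second
modulus from that of the first, through the identity \eqref{reflection}. The
extremal function $x^*$, the test increments, and the idea of bounding the
oscillation by an upper and a lower envelope are taken from~\cite{Schied}.

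\medskip

Section~\ref{results} fixes the notation and states the two theorems, and
Section~\ref{proofs} proves them.

\section{Statement of results}\label{results}

Since the value of $a$ plays no role in the proofs, we fix any
$a\in(\frac12,1)$. For $m\ge0$ and $0\le k<2^m$, let
$$
e_{m,k}(t):=\begin{cases}a^m\phi(2^mt)&\text{if }k2^{-m}\le t\le(k+1)2^{-m},\\
0&\text{otherwise.}\end{cases}
$$
For $a=2^{-1/2}$ these are the Faber--Schauder functions. The class $\cX$
consists of the uniformly convergent series
\begin{equation}\label{series}
x=\sum_{m=0}^\infty\sum_{k=0}^{2^m-1}\theta_{m,k}e_{m,k},
\qquad\theta_{m,k}\in\{-1,+1\},
\end{equation}
on $[0,1]$. Taking all signs positive gives $\wh x$, which \eqref{xhat} extends
to an even function on $\bR$ with period~$1$. We denote by $x^*$ the function
\eqref{series} in which $\theta_{m,k}=-1$ exactly when $m\ge1$ and
$k\ge2^{m-1}$. Finally, for $0<h\le1$ we put
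$$
M:=\frac1{3(1-a)},\qquad\nu(h):=\lfloor-\log_2h\rfloor,\qquad
\omega(h):=\frac{(2a)^{\nu(h)-1}}{2a-1}\,h+a^{\nu(h)-1}M.
$$

\begin{theorem}[\bfseries Maximum and oscillation]\label{max thm}\mbox{}
\begin{enumerate}
\item We have
$$\max_{x\in\cX}\max_{t\in[0,1]}|x(t)|=\max_{t\in[0,1]}\wh x(t)=M,$$
and the maximizers of $\wh x$ in $[0,1]$ are precisely $\frac13$ and $\frac23$.
\item We have
$$\max_{x\in\cX}\max_{s,t\in[0,1]}|x(t)-x(s)|
=x^*(\tfrac13)-x^*(\tfrac56)=2M-\tfrac12.$$
\end{enumerate}
\end{theorem}

\begin{theorem}[\bfseries Exact moduli of continuity]\label{mod thm}\mbox{}
\begin{enumerate}
\item If $0\le t<t+h\le1$, then $|\wh x(t+h)-\wh x(t)|\le\omega(h)$. Moreover,
$$\limsup_{h\downarrow0}\max_{0\le t\le1-h}
\frac{|\wh x(t+h)-\wh x(t)|}{\omega(h)}=1.$$
\item If $x\in\cX$ and $0\le t<t+h\le1$, then
$|x(t+h)-x(t)|\le2a\,\omega(h)$. Moreover,
$$\limsup_{h\downarrow0}\sup_{x\in\cX}\max_{0\le t\le1-h}
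\frac{|x(t+h)-x(t)|}{\omega(h)}
=\limsup_{h\downarrow0}\max_{0\le t\le1-h}
\frac{|x^*(t+h)-x^*(t)|}{\omega(h)}=2a.$$
\end{enumerate}
\end{theorem}

\begin{remark}
For $a=2^{-1/2}$ we have $M=\frac13(2+\sqrt2)$,
$2M-\frac12=\frac16(5+4\sqrt2)$, $2a=\sqrt2$, and
$$\omega(h)=\Big(1+\frac1{\sqrt2}\Big)h2^{\nu(h)/2}
+\frac13(\sqrt8+2)2^{-\nu(h)/2}.$$
So the statements above contain Theorems 2.2 and 2.3 and Remark 2.4
of~\cite{Schied}. For $a=2^{-H}$ with $0<H<1$, they are the extensions
obtained in \cite[Section 2.2]{MishuraSchied}.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{max thm}}

Consider the trapezoidal wave
$$\psi(t):=2\phi(t)+\phi(2t).$$
It is even, has period $1$, and equals $4t$ on $[0,\frac14]$ and $1$ on
$[\frac14,\frac12]$. In particular, $\psi\le1$.

\begin{lemma}\label{key lemma}
There is a summable sequence of strictly positive numbers $c_0,c_1,\dots$ with
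\begin{equation}\label{key}
\wh x(t)=\sum_{m=0}^\infty c_m\psi(2^mt),\qquad t\in\bR.
\end{equation}
\end{lemma}

\begin{proof}
Let
$$c_m:=\frac{a^{m+1}-(-\frac12)^{m+1}}{2a+1}.$$
Since $\frac12<a<1$, the numbers $c_0,c_1,\dots$ are strictly positive and
summable, while $c_{-1}=0$. The coefficient of $\phi(2^mt)$ on the right-hand
side of \eqref{key} is $2c_m+c_{m-1}=a^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max thm}]
Part (a): If $t\in\{\frac13,\frac23\}$, then $\phi(2^mt)=\frac13$ for all $m$.
Hence $\wh x(t)=M$, and $\psi(2^mt)=1$ for all $m$. So $t$ maximizes every
term of \eqref{key}, and therefore $\max\wh x=M$. Clearly $|x|\le\wh x$ for
all $x\in\cX$.

Conversely, every maximizer $t\in[0,1]$ of $\wh x$ must now satisfy
$\psi(2^mt)=1$ for all $m$. For the bounded sequence
$u_m:=\phi(2^mt)-\frac13$, this says that $u_{m+1}=-2u_m$. Thus $u_0=0$, that
is, $t\in\{\frac13,\frac23\}$.

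Part (b): Replacing $x$ by $-x$ if necessary, we may assume that
$\theta_{0,0}=1$. Then
$|x(t)-\phi(t)|\le\sum_{m\ge1}a^m\phi(2^mt)=a\wh x(2t)$. As
$\phi(t-\frac12)=\frac12-\phi(t)$ and $\wh x$ has period $1$, we get
\begin{equation}\label{envelopes}
\tfrac12-\wh x(t-\tfrac12)=\phi(t)-a\wh x(2t)\ \le\ x(t)\ \le\
\phi(t)+a\wh x(2t)=\wh x(t).
\end{equation}
By (a), all values of $x$ therefore lie in $[\frac12-M,M]$. The function $x^*$
equals the upper bound in \eqref{envelopes} on $[0,\frac12]$ and the lower
bound on $[\frac12,1]$. Hence $x^*(\frac13)=M$ and $x^*(\frac56)=\frac12-M$.
\end{proof}

\subsection{Proof of Theorem~\ref{mod thm}}

\begin{proof}[Proof of the upper bounds]
Let $n\ge0$. The $m^{\text{th}}$ inner sum in \eqref{series} is continuous and
piecewise linear with slopes $\pm(2a)^m$. So the generations $m<n$ together
have a Lipschitz constant of at most $(2a)^n/(2a-1)$. The sum of the
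generations $m\ge n$ has absolute value at most $a^n\wh x(2^nt)\le a^nM$, and
for $x=\wh x$ it is also nonnegative. Therefore,
\begin{align}
|x(t+h)-x(t)|&\le\frac{(2a)^n}{2a-1}\,h+2a^nM,\label{bound x}\\
|\wh x(t+h)-\wh x(t)|&\le\frac{(2a)^n}{2a-1}\,h+a^nM.\label{bound xhat}
\end{align}
With $n=\nu(h)$, the right-hand side of \eqref{bound x} is $2a\,\omega(h)$.
With $n=\nu(h)-1$, that of \eqref{bound xhat} is $\omega(h)$. The latter
choice is unavailable if $\nu(h)=0$, but then
$|\wh x(t+h)-\wh x(t)|\le M<\omega(h)$.
\end{proof}

\begin{proof}[Proof of sharpness]
Let $h_n:=\frac132^{-n}$, so that $\nu(h_n)=n+1$. Since $\phi(2^mh_n)$ equals
$2^mh_n$ for $m<n$ and $\frac13$ for $m\ge n$, we have
$$
\wh x(h_n)-\wh x(0)=\wh x(h_n)=\frac{(2a)^n-1}{2a-1}\,h_n+a^nM
\ge\big(1-(2a)^{-n}\big)\,\omega(h_n).
$$
As $2a>1$, this completes the proof of (a). Next, the description of $x^*$
after \eqref{envelopes} gives
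\begin{equation}\label{reflection}
x^*\Big(\frac{1-h}2\Big)-x^*\Big(\frac{1+h}2\Big)
=a\wh x(1-h)+a\wh x(1+h)=2a\,\wh x(h),\qquad0\le h\le1.
\end{equation}
Taking $h=h_n$ completes the proof of (b).
\end{proof}

\begin{thebibliography}{9}

\bibitem{AllaartKawamura}
P.~C. Allaart and K.~Kawamura.
\newblock The Takagi function: a survey.
\newblock {\em Real Anal. Exchange}, 37(1):1--54, 2011.

\bibitem{GalkinGalkina15}
O.~E. Galkin and S.~Yu. Galkina.
\newblock On properties of functions in exponential Takagi class.
\newblock {\em Ufa Math. J.}, 7(3):28--37, 2015.

\bibitem{GalkinGalkina20}
O.~E. Galkin and S.~Yu. Galkina.
\newblock Functions consistent with real numbers, and global extrema of
functions in exponential Takagi class.
\newblock arXiv:2003.08540, 2020.

\bibitem{Galkina}
S.~Yu. Galkina.
\newblock On the Fourier--Haar coefficients of functions of bounded variation.
\newblock {\em Math. Notes}, 51(1):27--36, 1992.

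\bibitem{HanSchied}
X.~Han and A.~Schied.
\newblock Step roots of Littlewood polynomials and the extrema of functions in
the Takagi class.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 173:591--618, 2022.
arXiv:2001.01348.

\bibitem{Kahane}
J.-P. Kahane.
\newblock Sur l'exemple, donn\'e par M.~de Rham, d'une fonction continue sans
d\'eriv\'ee.
\newblock {\em Enseign. Math.}, 5:53--57, 1959.

\bibitem{MishuraSchied}
Y.~Mishura and A.~Schied.
\newblock On (signed) Takagi--Landsberg functions: $p^{\text{th}}$ variation,
maximum, and modulus of continuity.
\newblock {\em J. Math. Anal. Appl.}, 473:258--272, 2019. arXiv:1806.05702.

\bibitem{Schied}
A.~Schied.
\newblock On a class of generalized Takagi functions with linear pathwise
quadratic variation.
\newblock {\em J. Math. Anal. Appl.}, 433:974--990, 2016. arXiv:1501.00837.

\end{thebibliography}

\end{document}
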